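\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\textbf{DISCRETIZED CONFIGURATION SPACES, SELF-DUAL COMPLEXES AND CONNECTED SUMS.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction.}

The \emph{discretized configuration space} $D_r(K)$ of a finite simplicial complex $K$ is the union of the cells $\sigma_1\times\dots\times\sigma_r$ of $K^r$ whose factors are pairwise disjoint. Abrams studied it for graphs ([A], [A-G]). He found that $K_5$ and $K_{3,3}$ are the only graphs for which $D_2$ is a closed surface, and that $D_3(K_5)$ and $D_4(K_{3,3})$ are closed surfaces too. The natural next candidates, $D_3(K_7)$ and $D_3(K_{4,4})$, have singular vertices ([Ch]). Murray and Wilcher have recently determined all the graphs that give closed manifolds ([M-W]).

For complexes of higher dimension the work has concentrated on simplices ([A-G-H]) and their skeleta ([G-G], [G-G-P]). In [G-G-P] manifolds appear for the middle skeleta, and a conjecture is made about their homotopy type.

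The case $r=2$ has a longer history in embedding theory, where $D_2(K)$ is the \emph{deleted product}. A complex is \emph{self-dual} if, of any two complementary sets of its vertices, exactly one is a face. Examples are three points, $K_5$, the $k$-skeleton of the $(2k+2)$-simplex and the $6$-vertex projective plane. Joins of self-dual complexes are minimal non-embeddable complexes ([Gr], [Sch], [Me]), and their deleted joins are spheres by a theorem of Bier ([Ma]). Sarkaria proved a converse in the extreme case of a $k$-complex whose deleted join is a closed pseudomanifold of dimension $2k+1$ ([Sa]).

Two questions come out of this work:

1) For which complexes $K$ and which $r$ is $D_r(K)$ a closed manifold?

2) Which manifolds are obtained from the skeleta of a simplex?

We answer both. Our manifolds may be disconnected, but all their components have the same dimension.

\textbf{Theorem A.} \textit{Let $K$ have $n$ vertices and let $2\le r<n$. Then $D_r(K)$ is a closed manifold of positive dimension if, and only if, one of the following holds:}

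\textit{1) $r=2$ and $K$ is a simplex, the boundary of a simplex, or a join of self-dual complexes other than three points.}

\textit{2) $r=n-1\ge3$ and the graph of $K$ is a disjoint union of cycles.}

\textit{3) $r=3$ and $K$ is the boundary of a cross-polytope of dimension $d\ge3$.}

\textit{4) $r=3$ and $K$ is one of the graphs $K_5$, $K_{2,4}$, $K_5\sqcup\mathrm{point}$; or $r=4$ and $K=K_{3,3}$.}

\textit{All these spaces are PL manifolds, and the list stays the same if we only ask for a $\mathbb Z_2$-homology manifold.}

The new content is that the list is complete, with no assumption on the dimension or the purity of $K$. In particular, with three or more points the only manifolds of dimension greater than two are those of case 3). They turn out to be the Stiefel manifolds of orthonormal $2$-frames in $\mathbb R^d$.

\textbf{Theorem B.} \textit{For $p,q\ge1$, the space of disjoint pairs formed by a face of the $p$-skeleton and a face of the $q$-skeleton of the $(p+q+2)$-simplex is PL homeomorphic to the connected sum of $\binom{p+q+2}{p+1}$ copies of $S^p\times S^q$.}

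Conjecture 1.6 of [G-G-P] asks for a homotopy equivalence between these two spaces. We obtain a PL homeomorphism in every dimension, four included.

Section 0 fixes the language. In section 1 we show that the spaces in the list are manifolds and prove Theorem B. Section 2 proves that the list is complete for $r=2$, and section 3 does so for $r\ge3$. The appendix contains an elementary lemma used in section 2.

\section*{0. Preliminaries.}

\subsection*{0.1 Particles and links.}

Let $V$ be the set of vertices of $K$. We use $+$ and $-$ for adding vertices to a set and removing them, and $K-S$ is the subcomplex induced on $V-S$. A \emph{facet} is a maximal face and a \emph{missing face} is a minimal non-face. The boundary of the simplex on a set $N$ is $\partial N$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

A cell of $D_r(K)$ is an $r$-tuple $(\sigma_1,\dots,\sigma_r)$ of disjoint non-empty faces, which we call its \emph{particles}. Its \emph{size} is $\sum|\sigma_i|$, and the vertices in no particle are \emph{free}. A face $\sigma$ \emph{absorbs} a vertex $w\notin\sigma$ if $\sigma+w\in K$.

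The \emph{link} of a cell has a vertex $(w,i)$, said to be of \emph{colour} $i$, whenever $w$ is free and $\sigma_i$ absorbs $w$. Its simplices are the sets of absorptions that can be made simultaneously. In particular, $(w,i)$ and $(w',j)$ are always adjacent if $w\ne w'$ and $i\ne j$. Near an interior point of a cell, $D_r(K)$ is the product of the cell with the cone on its link.

If empty particles are allowed, the tuples are the simplices of the $r$-fold \emph{deleted join} of $K$, and a cell has the same link in both complexes. The deleted join of a join is the join of the deleted joins.

In a self-dual complex, a maximal pair of disjoint faces leaves exactly one vertex free, and both faces are non-empty. This follows at once from the definition.

\subsection*{0.2 Holes and pivots.}

In this subsection and in sections 2 and 3 we assume that $D_r(K)$ is a closed $\mathbb Z_2$-homology manifold of dimension $e\ge1$. Put $m=e+r$ and $h=n-m$. The links are then homology spheres, which gives:

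a) Every cell lies in a \emph{top cell}, of size $m$. The $h$ free vertices of a top cell are its \emph{holes}.

b) A \emph{wall}, that is, a cell of size $m-1$, has exactly two extensions.

c) The link of a cell of size $m-k$ is a strongly connected closed pseudomanifold of dimension $k-1$. For $k=2$ it is a cycle.

d) For $k=3$ the link is a $2$-sphere.

A strongly connected closed pseudomanifold has no proper subcomplex that is a closed pseudomanifold of the same dimension. We refer to this as \emph{completeness}.

Let $a$ be a vertex of a particle $\sigma_i$ of a top cell, with $|\sigma_i|\ge2$. By b), exactly one of two things happens, and in exactly one way. Either another particle absorbs $a$, and we call $a$ \emph{movable}, or $\sigma_i-a$ absorbs a hole $u$, and we call $a$ a \emph{pivot} for $u$.

When $h\ge1$ we have two more facts.

e) In a top cell, a one-vertex particle is not absorbed by another particle. Otherwise we could send it to a hole and obtain a cell of size $m+1$. Hence any particle of a top cell can be enlarged to a facet of $K$ by moving vertices into it, without changing the holes.

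f) If $\varphi$ is a facet, then $D_{r-1}(K-\varphi)$ is a closed homology manifold with the same $h$. Its dimension is positive exactly when $K-\varphi$ has an edge. Indeed, $V$ has no partition into $r$ faces, so at least $r$ vertices lie outside $\varphi$; and the link of a cell $c$ of $D_{r-1}(K-\varphi)$ is the link of $(\varphi,c)$.

\textbf{Lemma 0.1.} \textit{Assume $h\ge1$. If $\varphi$ is a facet with $|\varphi|\ge2$ and $K-\varphi$ has no edges, then $r=2$ and $h=1$.}

\textbf{Proof:} Suppose not. The set $S=V-\varphi$ has $r-1+h\ge3$ elements. For $a\in\varphi$ let $N_a\subset S$ be the set of neighbours of $a$, and $Z_a\subset S$ the set of vertices absorbed by $\varphi-a$. Placing the other particles on a set $R\subset S$ of $r-1$ vertices we get
$$|N_a\cap R|+|Z_a-R|=1 .$$
This holds for every $R$, so $[s\in N_a]-[s\in Z_a]$ does not depend on $s\in S$.

If its value is $1$, then $N_a=S$ and $r=2$, and the wall $(\varphi-a,\{a\})$ has at least three extensions. If its value is $-1$, then $Z_a=S$, so any other vertex of $\varphi$ is adjacent to all of $S$ and has value $1$. Therefore $N_a=Z_a$ is a single vertex $w$. As $\varphi-a+w\in K$, this vertex is the same for all $a$.

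So $K$ consists of $\partial(\varphi+w)$ and $r+h-2\ge2$ isolated points. If $r=2$, two isolated points form a maximal cell of size $2<m$. If $r\ge3$, split $\varphi+w$ among three particles and put the others on isolated points; this is a maximal cell of size $m-1$. Both contradict a). \textbf{QED}.

\section*{1. Building the manifolds.}

\textbf{Theorem 1.1.} \textit{In all the cases of Theorem A, $D_r(K)$ is a closed PL manifold.}

\textbf{Proof:} It is enough to see that the links are PL spheres.

The $2$-fold deleted join of a self-dual complex is a Bier sphere, which is shellable and hence a PL sphere ([B-P-S-Z]). That of a simplex is the boundary of a cross-polytope, and a simplex and its boundary have the same $D_2$. This gives case 1). A join of $h$ self-dual complexes has $h$ holes, one in each factor, and gives a manifold of dimension $n-h-2$.

In case 2), $D_r(K)$ is a graph, and each of its vertices has the degree of the free vertex of $K$. In case 3), the $3$-fold deleted join of two points is a hexagon, so that of $K$ is a join of hexagons.

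In case 4) we look at the cells made of $r$ vertices. For $K_5$ the link is a hexagon. For $K_{3,3}$ and $K_{2,4}$ it is a square or a hexagon, according to how the particles are shared between the two sides. Finally, $D_3(K_5\sqcup\mathrm{point})$ is the disjoint union of $D_3(K_5)$ and three copies of $D_2(K_5)$. \textbf{QED}.

Now let $K$ be a complex on a subset of an $n$-element set $V$, with $V\notin K$, and let $K^\vee=\{\tau: V-\tau\notin K\}$ be its Alexander dual. Let $D(K,K^\vee)$ be the union of the cells $\sigma\times\tau$ with $\sigma\in K$ and $\tau\in K^\vee$ disjoint. For a self-dual complex this is $D_2(K)$.

\textbf{Theorem 1.2.} \textit{Let $v$ be a vertex of $K$ and $\sigma_1,\dots,\sigma_k$ the faces of $K$ outside the closed star of $v$. Assume that $\partial(\sigma_i+v)\subset K$ and $2\le|\sigma_i|\le n-3$ for all $i$. Then $D(K,K^\vee)$ is PL homeomorphic to the connected sum of the products $S^{|\sigma_i|-1}\times S^{n-2-|\sigma_i|}$.}

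As in [Gi-LdM, Theorem A1], we recognize the connected sum through a manifold that it bounds, made of tubes around disjoint spheres. Here a collapse takes the place of the $h$-cobordism theorem, so no dimension is excluded.

\textbf{Proof:} In the barycentric subdivision of the sphere $\partial V=S^{n-2}$, each simplex is the join of a chain of faces $\sigma$ of $K$ with a chain of non-faces $\nu$ containing them. The middle levels of these joins form the boundary of a regular neighbourhood of $K$. Putting $\tau=V-\nu$, they also form a subdivision of $D(K,K^\vee)$. So we have to identify that regular neighbourhood.

Each $\sigma_i$ is a facet of $K$: if $\sigma_i\subsetneq\sigma_j$, then $\sigma_i+v\in\partial(\sigma_j+v)\subset K$. Remove from the simplex $\sigma_i+v$ the interior of a smaller concentric simplex. What remains is a collar $\partial(\sigma_i+v)\times[0,1]$, whose end $0$ lies in $K$. Let $Y$ be the union of $K$ and these $k$ collars. Clearly $Y$ collapses to $K$.

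But $Y$ also collapses in another way. Starting from the free face $\sigma_i\times0$, collapse $\sigma_i\times[0,1]$ onto the rest of its boundary. The ball $B_i=v*\partial\sigma_i$ collapses to $v$, so $B_i\times[0,1]$ collapses onto $B_i\times\{0,1\}\cup v\times[0,1]$. Last, collapse the star of $v$ to $v$. We are left with the $k$ inner spheres, each joined to $v$ by a segment.

Collapses do not change regular neighbourhoods ([R-S], chapter 3). The inner spheres are disjoint, and each bounds a linear simplex in the interior of a face of $\partial V$, so their neighbourhoods are the products $S^{|\sigma_i|-1}\times D^{n-1-|\sigma_i|}$. The segments join these into a connected sum along the boundary. Taking its boundary gives the theorem. \textbf{QED}.

Theorem B is the case where $n=p+q+3$ and $K$ is the $p$-skeleton of the simplex. Then $K^\vee$ is the $q$-skeleton, and the $\sigma_i$ are the $\binom{p+q+2}{p+1}$ faces of dimension $p$ that miss $v$.

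\textbf{Remark.} In case 3) of Theorem A, $K$ is a join of $d$ pairs of points. The weights that the three particles put on one pair range over the cone on a hexagon. Recording only the three total weights, modulo $(1,1,1)$, maps this cone onto a plane as a double cover branched at the origin. In a suitable continuous coordinate this map is $w\mapsto w^2$, and it is compatible with positive scaling. The space $D_3(K)$ is the locus where the three particles have equal non-zero weight, modulo scaling. It is therefore homeomorphic to
$$\{w\in\mathbb C^d:\ \textstyle\sum w_j^2=0,\ \sum|w_j|^2=1\},$$
the Stiefel manifold of $2$-frames in $\mathbb R^d$.

\section*{2. Two particles.}

Here $r=2$. If $h=0$, every vertex of a particle with at least two vertices is movable. Then every proper subset of $V$ is a face, and $K$ is a simplex or its boundary. For the rest of the section we assume $h\ge1$, and we prove:

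\textbf{Theorem 2.1.} \textit{$K$ is a join of $h$ self-dual complexes.}

The proof has three steps. We first extend the manifold conditions to the deleted join. Then we exclude long cycles of one colour from its links. This determines the complement of every facet, and from those complements we read off the missing faces.

\subsection*{2.1 Letting a particle vanish.}

\textbf{Lemma 2.2.} \textit{If $\varphi$ is a facet and $K-\varphi$ has positive dimension, then $K-\varphi$ is connected.}

\textbf{Proof:} Call a facet $\varphi$ \emph{bad} if $S=K-\varphi$ has dimension $d\ge1$ and is disconnected. We begin by describing bad facets.

By f), $S$ is a closed homology manifold. So $h\ge2$, and any two vertices of $S$ are missed by some facet of $S$. Also $|\varphi|\ge2$, since otherwise a facet of $S$ would be a facet of $K$ with $m-1$ vertices, against Lemma 0.1.

For $a\in\varphi$ let $Z_a$ be the set of vertices of $S$ absorbed by $\varphi-a$. For each facet $f$ of $S$,
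$$[f+a\in K]+|Z_a-f|=1,$$
so $|Z_a|\le1$. If $Z_a$ were empty, the link of $(\{a\},\varphi-a)$ would contain all of $S$, against completeness. Hence $Z_a$ is a single vertex $w(a)$, the \emph{target} of $a$, and $f+a\in K$ exactly when $w(a)\in f$. In particular $a$ has at least two neighbours in $S$. This rules out $\varphi=\{a,b\}$, where those neighbours would lie in $Z_b$.

\emph{All the targets lie in one component of $S$.} Suppose that $w=w(a)$ and $x=w(b)$ do not. For a facet $f\ni x$, the link of $(f,\varphi-a-b)$ contains the square $(a,2),(b,2),(w,2),(b,1)$, and so equals it. Thus any vertex of $S$ other than $w$ that is absorbed by $\varphi-a-b$ lies in the component of $x$. By symmetry, only $w$ and $x$ are absorbed. Now take $f$ missing $w$ and $x$. The link of $(f,\varphi-a-b)$ is a cycle on $w,b,a,x$, all of colour $2$, containing the path through them in that order. So $wx$ is an edge, a contradiction.

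Choose now a bad $\varphi$ with $d$ as large as possible. Let $C$ be a component of $S$ with no target, and $f$ a facet of $C$. Then $f$ is a facet of $K$. Consider the facets $\psi$ of $K-f$ which miss $C$, are bad facets of $K$, and have no target in $C$; one of them is $\varphi$. For each of them $C$ is a component of $K-\psi$, by completeness.

The facets of $K-f$ adjacent to such a $\psi$ are the sets $\psi'=\psi-a+w(a)$, and they are of the same kind. Indeed, $\psi'$ misses $C$. It is a facet of $K$, because $\psi-a$ absorbs no vertex of $f$. It is bad, because $K-\psi'$ has $C$ as a component and has other vertices. Its vertex $w(a)$ has target $a\notin C$, so it has no target in $C$.

Therefore the component of $\varphi$ in $K-f$ misses $C$, and $K-f$ is disconnected. It contains the simplex $f'+a$, where $a\in\varphi$ and $f'$ is a facet of $S$ through $w(a)$. So $f$ is bad, with a complement of dimension greater than $d$. This is a contradiction. \textbf{QED}.

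\textbf{Corollary 2.3.} \textit{Properties a), b) and c) remain true if empty particles are allowed.}

\textbf{Proof:} Consider a pair $(\sigma,\emptyset)$. Since $V\notin K$, it has a free vertex that we can give to the second particle, so a) holds.

If $|\sigma|=m-1$, then $\sigma$ is a facet by e). Lemma 0.1 shows that there are exactly two free vertices, which gives b).

For c) it is enough to show that the link is connected when $|\sigma|\le m-2$. If $\sigma$ is a facet, this is Lemma 2.2. If not, the link has a vertex $(a,1)$, which is adjacent to every $(z,2)$ with $z\ne a$. There are at least three free vertices, so every $(b,1)$ is adjacent to one of those $(z,2)$. The remaining vertex $(a,2)$ is not isolated, by a). \textbf{QED}.

Until the end of this section, particles may be empty.

\subsection*{2.2 Cutting out long cycles.}

\textbf{Lemma 2.4.} \textit{No link is a cycle of length at least five all of whose vertices have the same colour.}

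\textbf{Proof:} Suppose the link of $(\sigma,\tau)$ is such a cycle $C$, of colour $1$, with $|\tau|$ as small as possible. Any two vertices are missed by some edge of $C$. For $a\in\tau$ let $Z_a$ be the set of free vertices absorbed by $\tau-a$. For every edge $f$ of $C$,
$$[\sigma+f+a\in K]+|Z_a-f|=1. \eqno(*)$$
So $|Z_a|\le1$. If $Z_a$ were empty, $(\sigma+a,\tau-a)$ would have link $C$ too, against minimality.

Hence $Z_a$ is a single vertex $w(a)$, which need not lie on $C$, and $\sigma+f$ absorbs $a$ exactly when $w(a)\in f$. Let $T_x$ be the set of $a\in\tau$ with $w(a)=x$. For an edge $f=xy$ put $T_f=T_x\cup T_y$. We make two claims.

\emph{(i) $\sigma+f+T_f\in K$ for every edge $f$ of $C$.}

Otherwise take $f$ and $B\subset T_f$ with $\sigma+f+B\notin K$ and $|B|$ least. The link of $(\sigma+f,\tau-B)$ has dimension $|B|-1$. It contains all the ways of sharing $B$ between the two particles except one, that is, the boundary of a cross-polytope with one facet removed. So it has a further vertex, necessarily of the form $(z,2)$ with $z\notin f$ free in $(\sigma,\tau)$.

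Choose an edge $f'$ that misses $z$ and misses exactly one vertex $x$ of $w(B)$. If $w(B)$ is one vertex this is clearly possible. If $w(B)=f$, one of the two edges next to $f$ will do. Put $B_x=B\cap T_x$.

By minimality, $\sigma+f'+(B-B_x)\in K$. The link of $(\sigma+f'+(B-B_x),\tau-B)$ has dimension $|B_x|-1$ and contains $\partial(B_x+x)$ in colour $2$. It also contains $(z,2)$, against completeness.

\emph{(ii) If $B\subset\tau$ and $\tau-B$ absorbs a vertex $x$ of $C$, then $B$ meets $T_x$.}

Take a minimal counterexample $B$. Suppose first that $w(b)\in C$ for some $b\in B$, and choose an edge $f$ through $w(b)$ that misses $x$. The face $\sigma+f$ absorbs only vertices of $T_f$. So by (i) the link of $(\sigma+f,\tau-B+b)$ is contained in that of $(\sigma+f+b,\tau-B)$, and by completeness they are equal. The second contains $(x,2)$, so $\tau-(B-b)$ absorbs $x$. This contradicts minimality.

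Suppose now that $w(B)$ misses $C$, and take an edge $f$ that misses $x$. The link $\Lambda$ of $(\sigma+f,\tau-B)$ has only colour $2$, and $B$ is one of its facets. Let $\beta$ be any facet of $\Lambda$ that misses $C$. Then $(\sigma,\tau-B+\beta)$ has link $C$, so $(*)$ applies to this pair. No $y\in\beta$ is absorbed by $\sigma+f'$ for any edge $f'$, so $Z_y$ is a single vertex outside $C$. Hence the facets of $\Lambda$ adjacent to $\beta$ also miss $C$. By strong connectivity $\Lambda$ misses $C$, although it contains $(x,2)$. This proves (ii).

Now let $x$ be any vertex of $C$. By (i), $T_x+x\in K$. By (ii) with $B=\tau-T_x$, we have $T_x+x\notin K$. \textbf{QED}.

\subsection*{2.3 Sorting the missing faces.}

Let $\varphi$ be a facet. The link of $(\emptyset,\varphi)$ is $K-\varphi$. By Lemma 2.4 and the appendix, it is a join of boundaries of simplices. It has $h$ factors, because each of its facets leaves $h$ holes.

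So \emph{the missing faces disjoint from $\varphi$ form a partition of $V-\varphi$ into $h$ sets}. We call them the \emph{blocks} of $\varphi$. Any choice of one vertex from each block is the set of holes of a top cell.

\textbf{Lemma 2.5.} \textit{Let $N$ be a missing face.}

\textit{1) Every maximal face of $K-N$ is a facet of $K$.}

\textit{2) A top cell has at most one hole in $N$.}

\textit{3) If $N'$ is a missing face disjoint from $N$, then $N$ and $N'$ are blocks of the same facet.}

\textbf{Proof:} 1) Let $\rho$ be maximal in $K-N$, and suppose that $\rho+A$ is a facet with $\emptyset\ne A\subset N$. Extend $(N-A,\rho+A)$ to a top cell. Its holes lie outside $N$, so no face containing $\rho$ absorbs one of them. The vertices of $A$ can therefore be moved to the first particle one after another. That particle then contains $N$, which is absurd.

2) Given a top cell $(\sigma,\tau)$, extend $\tau-N$ to a maximal face of $K-N$. By 1) this is a facet, with $h-1$ blocks besides $N$. Each of these misses $\tau$ and is not contained in $\sigma$, so it contains a hole. At most one hole is left for $N$.

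3) Let $\rho$ be maximal in $K-N-N'$. Extend it to maximal faces $\varphi\subset\rho+N'$ of $K-N$ and $\varphi'\subset\rho+N$ of $K-N'$. Both are facets. Some block $M$ of $\varphi$ meets $N'$. It misses $\rho$ and the block $N$, so it is also a block of $\varphi'$. Since it meets the block $N'$ of $\varphi'$, we have $M=N'$. \textbf{QED}.

\textbf{Proof of Theorem 2.1:} By 3), any two vertices taken from two disjoint missing faces are holes of the same top cell. By 2), no missing face then meets both. So intersecting is an equivalence relation on the missing faces.

Every missing face meets a block of any given facet. Hence each facet has exactly one block in each class, and there are $h$ classes. Let $V_1,\dots,V_h$ be the unions of the classes, and add to $V_1$ the vertices that lie in no missing face. Then $K$ is the join of its induced subcomplexes $K_i$ on the $V_i$.

In $K_i$ any two non-faces meet, and the complement of any facet is a block, hence a non-face. So exactly one of two complementary subsets of $V_i$ is a face. \textbf{QED}.

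\textbf{Remark.} It follows that the deleted join of $K$ is a sphere if, and only if, $K$ is a simplex or a join of self-dual complexes. (Deleted joins of dimension at most one are checked directly.) For spheres, this removes the dimension hypothesis of [Sa].

\section*{3. Three is a crowd.}

From now on $r\ge3$, and particles are again non-empty.

\subsection*{3.1 No holes.}

Assume $h=0$. If $e=1$ there is one free vertex at each vertex of $D_r(K)$, and b) says that it has degree two. This is case 2) of Theorem A. So let $e\ge2$.

\textbf{Lemma 3.1.} \textit{In any cell, each free vertex is absorbed by two or three particles. Those absorbed by three come in pairs, and the two members of a pair are absorbed by the same particles. Two free vertices absorbed by one particle are absorbed by it together if, and only if, they are not a pair.}

\textbf{Proof:} Suppose there are just two free vertices $a,b$. The link is a cycle whose vertices $(a,i)$ and $(b,j)$ alternate, and $(a,i)$ is adjacent to $(b,j)$ whenever $i\ne j$. So it is a square, or it is a hexagon in which the same set $X$ of three particles absorbs $a$ and $b$, none of them together.

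Suppose next that there are three free vertices $a,b,x$, and that in the link $\Sigma$ the vertex $(x,i)$ has such a hexagon as its link. \emph{We claim that $\Sigma$ is the suspension of this hexagon.}

Let $(x,j)$ be another vertex. Its link contains $(a,k)$ and $(b,k)$ for $k\in X-j$. If this link were a square, a particle $k\in X-i-j$ would absorb $a$ and $b$ together, which it does not. So it is a hexagon, with a set $X'$. If $X'\ne X$, four particles absorb both $a$ and $b$. Then every vertex of $\Sigma$ has a hexagon as its link, and $\Sigma$ has Euler characteristic $0$, against d). So $X'=X$, and the claim follows by completeness.

Finally take any cell $c$ and a top cell $T$ containing it. Call two free vertices $a,b$ of $c$ a \emph{pair} if the link of $T-a-b$ is a hexagon. By the claim, a vertex lies in at most one pair. Also by the claim, the pairs and their sets $X$ do not change when we move one free vertex of $c$ to another particle. The two particles that absorb an unpaired vertex $a$ in $T-a$ do not change either, since the links involved are squares.

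By strong connectivity these data are the same for all $T$. So the link of $c$ is the join of one hexagon for each pair and one $0$-sphere for each unpaired vertex. \textbf{QED}.

\textbf{Theorem 3.2.} \textit{If $h=0$ and $e\ge2$, then either $r=4$ and $K=K_{3,3}$, or $r=3$ and $K$ is $K_5$ or the boundary of a cross-polytope.}

\textbf{Proof:} By the lemma, a vertex has two or three neighbours in any set $R$ of $r$ other vertices.

Let $r\ge4$. Then all degrees are at most three. As $R$ can avoid any $e-1$ neighbours, they are also at least $e+1$. So $e=2$ and the graph is cubic. Two non-adjacent vertices form a pair when $R$ is their complement, so they have the same neighbours. A complete multipartite cubic graph with $r+2\ge6$ vertices is $K_{3,3}$.

Let $r=3$, so that $n\ge5$ and every vertex has at most one non-neighbour. Suppose some $w$ is adjacent to all the others, and let $G$ be the graph of its link. For each triple $R\subset V-w$, the vertex $w$ is paired with a vertex $p$ which is adjacent in $K$ to all of $R$ and has no $G$-neighbour in $R$. Every other vertex of $G$ outside $R$ has at least two $G$-neighbours in $R$.

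No vertex has exactly one $G$-neighbour in a triple, so $p$ is isolated in $G$. A triple containing $p$ gives a second isolated vertex $p'$. If $n\ge6$, a triple avoiding $p$ and $p'$ gives a contradiction. If $n=5$, each vertex of $G$ is the $p$ of the complementary triple. So the graph of $K$ is complete and $w$ lies in no triangle. The same then holds for every vertex, and $K=K_5$.

Otherwise every vertex $a$ has exactly one non-neighbour $\bar a$, and $n=2d\ge6$. Suppose $N$ is a missing face with $|N|\ge3$; then $|N|\le d$. Take $a,b\in N$ and the cell formed by $N-a-b$ and two vertices outside $N+\bar a$. In it $a$ is paired both with $b$ and with $\bar a$, which is impossible. So $K$ is the boundary of a cross-polytope. \textbf{QED}.

\subsection*{3.2 Holes and double pivots.}

Assume $h\ge1$. A \emph{double pivot} is a top cell in which one hole $u$ has pivots $a$ and $b$ in two different particles. Write these particles as $\sigma_2+a$ and $\sigma_3+b$, and put $X=\{u,a,b\}$.

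The link of the cell obtained by removing $a$ and $b$ contains the path $(u,2),(b,3),(a,2),(u,3)$. Its only other possible vertices are $(b,2)$ and $(a,3)$. So, up to exchanging the two particles, it is one of the following:

\emph{A hexagon.} Both $\sigma_2$ and $\sigma_3$ absorb each vertex of $X$, and never two together.

\emph{A pentagon.} The face $\sigma_2$ absorbs each vertex of $X$, and absorbs $u$ and $b$ together. The face $\sigma_3$ absorbs only $u$ and $b$.

In both cases each vertex of $X$ is a hole at some edge of the cycle. It is the hole of a double pivot there, except for the vertex $a$ of a pentagon.

\textbf{Lemma 3.3.} \textit{1) No hole of a top cell has pivots in three particles.}

\textit{2) No cell of size $m-3$ has three free vertices all absorbed by the same three particles.}

\textbf{Proof:} In each case we find a non-planar graph in a link which, by d), is a $2$-sphere.

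1) Remove the three pivots $a_1,a_2,a_3$ of $u$. In the link, $(a_i,i)$ is adjacent to $(u,j)$ for $j\ne i$. If $\{i,j,k\}=\{1,2,3\}$, one of $(a_j,k)$ and $(a_k,j)$ is a vertex, and it is adjacent to both $(a_i,i)$ and $(u,i)$. This gives a subdivision of $K_{3,3}$.

2) Index the free vertices and the particles by $\mathbb Z_3$. The nine vertices form three disjoint triangles $\{(t,t+s):t\in\mathbb Z_3\}$, and each vertex has a neighbour in each of the other two triangles. Contracting two of the triangles gives $K_5$. \textbf{QED}.

\textbf{Lemma 3.4.} \textit{If $r=3$ there is a double pivot.}

\textbf{Proof:} Take a facet $\varphi$ with $|\varphi|\ge2$. By Lemma 0.1 and Theorem 2.1, $K'=K-\varphi$ has an edge and is a join of $h$ self-dual complexes. Let $L$ be one of them.

\emph{There is a maximal pair $(\sigma,\tau)$ in $L$, with free vertex $u$, and there are $a\in\sigma$, $b\in\tau$, such that $\sigma-a+u$ and $\tau-b+u$ are faces.} Pairs satisfying the condition on $\sigma$ exist: take $\sigma+u$ to be a missing face. Choose one with $|\tau|$ least, and any $b\in\tau$. If $\tau-b+u\notin L$, then $\sigma+b\in L$. By minimality $\sigma-a+b+u\notin L$, so $\tau-b+a\in L$. Then the pair $(\sigma-a+u,\tau)$, whose free vertex is $a$, has the property.

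This gives a double pivot if $h\ge2$, because the other factors add vertices to both particles. It also does if $|\sigma|,|\tau|\ge2$. So let $K'=L$ and $\tau=\{b\}$; then $|\sigma|\ge2$, since $K'$ has an edge.

If $b$ has a neighbour $x\in\sigma-a$, then $(\sigma-x,\{b,x\})$ is a double pivot, unless $|\sigma|=2$ and $K'=K_{1,3}$. If it has none, $b$ is isolated in $K'$, and $K'=\partial N\sqcup\{b\}$ with $|N|\ge3$. We treat these two cases assuming that there is no double pivot.

Let $K'=K_{1,3}$, with centre $s$ and leaves $p_1,p_2,p_3$, and let $x\in\varphi$. In the top cell $(\varphi,s+p_i,p_j)$ the vertex $p_i$ is a pivot, so $x$ is movable:
$$[x+s+p_i\in K]+[x+p_j\in K]=1\qquad(i\ne j).$$
Both terms are then constant, and the first implies the second. So $x$ is adjacent to every leaf, and $(\varphi-x,s+p_1,x+p_2)$ is a double pivot.

Let $K'=\partial N\sqcup\{b\}$, and let $x\in\varphi$. In the top cells $(\varphi,N-u,b)$ the second particle has pivots, so $x$ is movable. If $x$ is not adjacent to $b$, every $N-u$ absorbs it. Then $x$ can move in two ways in a top cell $(\varphi,A,N-A)$, which is impossible. So $x$ is adjacent to $b$. If $x$ is also adjacent to some $u\in N$, then $(\varphi-x,N-u,b+x)$ is a double pivot. So no edge joins $\varphi+b$ to $N$. Splitting $N$ among the three particles now gives a maximal cell with at least three holes, whereas $h=1$. \textbf{QED}.

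\textbf{Lemma 3.5.} \textit{If $r=3$ there is a double pivot whose remaining particle is a single vertex.}

\textbf{Proof:} Take a double pivot $T=(\sigma_1,\sigma_2+a,\sigma_3+b)$ with $|\sigma_1|$ least, and let $C$ be the link of $(\sigma_1,\sigma_2,\sigma_3)$. Suppose $|\sigma_1|\ge2$. For $x\in\sigma_1$ let $Z_x$ be the set of free vertices of $(\sigma_1,\sigma_2,\sigma_3)$ absorbed by $\sigma_1-x$.

\emph{$Z_x$ is not empty.} The link of $(\sigma_1-x,\sigma_2,\sigma_3)$ is a $2$-sphere, in which the star of $(x,1)$ is a disc bounded by $C$. The vertices $(x,2)$ and $(x,3)$ cannot both exist: the paths $(u,3),(x,2),(b,3)$ and $(u,2),(x,3),(a,2)$ would be disjoint and would join interleaved points of $C$ in the complementary disc. So if $Z_x$ were empty, $x$ would move to one and the same particle at every edge of $C$. This would give a double pivot with a smaller $\sigma_1$.

If $Z_x$ contains a vertex outside $X$, call $x$ \emph{outer}; in $T$ it is a pivot for a hole other than $u$. Otherwise, by Lemma 3.3, $C$ is a pentagon and $Z_x=\{a\}$, and we call $x$ \emph{inner}. An inner $x$ is not absorbed by $\sigma_3$, or the wall $(\sigma_1-x,\sigma_2+u+b,\sigma_3)$ would have three extensions. So it is absorbed by $\sigma_2+a$.

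\emph{If $B\ne\sigma_1$ is a set of inner vertices, then $\sigma_1-B$ absorbs neither $u$ nor $b$.} This is clear for $B=\emptyset$. Otherwise the link of $(\sigma_1-B,\sigma_2+b,\sigma_3)$ has dimension $|B|$ and contains the join of $\partial(B+a)$, in colour $1$, with $\{(u,2),(u,3)\}$. By completeness it does not contain $(u,1)$. The pentagon is symmetric in $u$ and $b$.

Now enlarge the third particle of $T$ to a facet $\varphi$. No vertex of $\sigma_1$ is moved in the process. By Theorem 2.1, $K-\varphi$ is a join of $h$ self-dual complexes, with one hole of $T$ in each.

An outer vertex lies in the factor of the hole for which it is a pivot, so the set of outer vertices absorbs $u$. By the previous claim, applied to the set of all inner vertices, there are no outer vertices. The claim then shows that no vertex of $\sigma_1$ is adjacent to $u$ or to $b$. So $\sigma_1$ lies in the factor of $u$. As it meets every factor, $h=1$.

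For $x\in\sigma_1$, the cell $(\sigma_1-x+a,\sigma_2+x,\sigma_3+b)$ is another double pivot of the same size, with a pentagon in which $x$ replaces $a$. So $a$ is not adjacent to $u$ or $b$ either. Placing the three particles on $a$ and two vertices of $\sigma_1$, we get a cell in all of whose extensions $u$ and $b$ stay free. This contradicts $h=1$. \textbf{QED}.

\textbf{Theorem 3.6.} \textit{If $r\ge3$ and $h\ge1$, then $r=3$ and $K$ is $K_{2,4}$ or $K_5\sqcup\mathrm{point}$.}

\textbf{Proof:} Let $r=3$ first, and take a double pivot $(\{v\},\sigma_2+a,\sigma_3+b)$. Enlarge its third particle to a facet. By Lemma 0.1 and Theorem 2.1 the complement is a join of $h$ self-dual complexes, each of which meets $\{v\}$. So $h=1$. Each vertex of $X$ is a hole at some edge of the cycle, so none is adjacent to $v$.

The cycle is not a pentagon. If it were, the wall $(\{u\},\sigma_2+b,\sigma_3)$ could only be extended by $(a,1)$ and $(v,3)$, so $\sigma_3$ would absorb $v$. Then the wall $(\{u\},\sigma_2+a,\sigma_3)$ would have the three extensions $(b,3)$, $(b,1)$ and $(v,3)$.

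So it is a hexagon. If $|\sigma_2|\ge2$ and $x\in\sigma_2$, all three particles of $(\{x\},\sigma_2-x,\sigma_3)$ absorb every vertex of $X$, against Lemma 3.3. The same applies to $\sigma_3$. Hence $\sigma_2=\{s\}$, $\sigma_3=\{t\}$ and $n=6$.

The wall $(\{u\},s+a,\{t\})$ shows that exactly one of $ub$ and $tv$ is an edge. The same holds after permuting $X$ or exchanging $s$ and $t$. This leaves two possibilities.

In the first, any two vertices of $X$ are adjacent and $v$ is isolated. Then $D_3(K-v)$ is a closed surface without holes, so $K-v=K_5$ by Theorem 3.2.

In the second, $X+v$ consists of four pairwise non-adjacent points $p_i$, all joined to $s$ and $t$. If $st$ were an edge, the wall $(s+t,p_1,p_2)$ would have to extend, say by a triangle $stp_3$. Then all three particles of the wall $(t+p_3,p_1,p_2)$ would absorb $s$. So $K=K_{2,4}$.

Now suppose $r\ge4$ is the least number of particles for which there is a further example, and take a facet $\varphi$ with $|\varphi|\ge2$. By Lemma 0.1 and f), $r=4$ and $K-\varphi$ is one of the two graphs just found. In both there are top cells $(\varphi,s+a,t+b,\{v\})$ for all $a\ne b$ in a triple $X$, with $a$ and $b$ pivots for the third vertex of $X$.

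Let $x\in\varphi$. By part 1) of Lemma 3.3 it is movable in these cells. By part 2), applied to $(\varphi-x,\{s\},\{t\},\{x\})$, it is not adjacent to all of $X$. If $x$ were not adjacent to $v$, we would have
$$[x+s+a\in K]+[x+t+b\in K]=1\qquad(a\ne b),$$
so one term would always be $1$ and $x$ would be adjacent to all of $X$. Hence $x$ is adjacent to $v$.

In $K_{2,4}$ the vertex $v$ can be any of the four points $p_i$, so $x$ is adjacent to all of $X$, a contradiction.

In $K_5\sqcup\{v\}$, no edge of $K_5$ absorbs $x$, since $x$ already moves to $\{v\}$. Consider the top cells formed by $\varphi$, two edges of $K_5$ and its fifth vertex $w$. Choosing $w$ not adjacent to $x$ shows that $\varphi-x$ absorbs $v$. Then $x$ is a pivot for every choice of $w$, so it has no neighbour in $K_5$. Splitting $K_5$ among the four particles gives a maximal cell with at least three holes, whereas $h=1$. \textbf{QED}.

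Theorems 1.1, 2.1, 3.2 and 3.6, with the two elementary cases at the beginning of sections 2 and 3.1, prove Theorem A.

\section*{Appendix.}

\subsection*{Recognizing a join of boundaries of simplices.}

The following fact is known for simple polytopes (see [Y-M]). We need it for pseudomanifolds, so we include a proof.

\textbf{Lemma.} \textit{Let $S$ be a strongly connected closed pseudomanifold in which the link of every face of codimension two is a triangle or a square. Then $S$ is a join of boundaries of simplices.}

\textbf{Proof:} For a facet $f$ and $a\in f$, let $f-a+u(a)$ be the adjacent facet. For each value $u$ of this function put $N_u=\{u\}\cup\{a\in f:u(a)=u\}$. These sets are disjoint, and $f$ misses exactly one vertex of each.

The facet $f'=f-a+u(a)$ gives the same sets. This is clear for $N_{u(a)}$. If $b\in f$ and $u(b)\ne u(a)$, the link of $f-a-b$ contains the four vertices $u(b),a,b,u(a)$, so it is a square and $f'-b+u(b)$ is a facet.

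Hence every facet of the join of the $\partial N_u$ is a facet of $S$. By completeness this join is all of $S$. \textbf{QED}.

\section*{References}

\noindent[A] A. Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\noindent[A-G] A. Abrams and R. Ghrist, \emph{Finding topology in a factory: configuration spaces}, Amer. Math. Monthly 109 (2002), 140--150.

\noindent[A-G-H] A. Abrams, D. Gay and V. Hower, \emph{Discretized configurations and partial partitions}, Proc. Amer. Math. Soc. 141 (2013), 1093--1104.

\noindent[B-P-S-Z] A. Bj\"orner, A. Paffenholz, J. Sj\"ostrand and G. M. Ziegler, \emph{Bier spheres and posets}, Discrete Comput. Geom. 34 (2005), 71--86.

\noindent[Ch] M. Chu, \emph{Hyperbolic 3-manifolds as discretized configuration spaces of simple graphs}, thesis, Emory University, 2011.

\noindent[Gi-LdM] S. Gitler and S. L\'opez de Medrano, \emph{Intersections of quadrics, moment-angle manifolds and connected sums}, Geom. Topol. 17 (2013), 1497--1534.

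\noindent[G-G] E. J. Gonz\'alez and J. Gonz\'alez, \emph{An algorithmic discrete gradient field for non-colliding cell-like objects and the topology of pairs of points on skeleta of simplexes}, arXiv:2307.14454.

\noindent[G-G-P] E. J. Gonz\'alez, J. Gonz\'alez and M. C. P\'erez-Morales, \emph{Discrete configuration spaces of simplex skeleta: a middle-dimensional manifold phenomenon}, arXiv:2611.12847.

\noindent[Gr] B. Gr\"unbaum, \emph{Imbeddings of simplicial complexes}, Comment. Math. Helv. 44 (1969), 502--513.

\noindent[Ma] J. Matou\v sek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\noindent[Me] S. A. Melikhov, \emph{Combinatorics of embeddings}, arXiv:1103.5457.

\noindent[M-W] J. Murray and Z. Wilcher, \emph{Locally Euclidean discretized graph configuration spaces}, arXiv:2607.08810.

\noindent[R-S] C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

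\noindent[Sa] K. S. Sarkaria, \emph{Kuratowski complexes}, Topology 30 (1991), 67--76.

\noindent[Sch] G. Schild, \emph{Some minimal nonembeddable complexes}, Topology Appl. 53 (1993), 177--185.

\noindent[Y-M] L. Yu and M. Masuda, \emph{On descriptions of products of simplices}, arXiv:1609.05761.

\end{document}
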